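# Scalar Mixing and the Electroweak Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract:** We bound the one-loop effect on the electroweak phase transition of any set of new scalars and fermions coupled to one Higgs doublet, for arbitrary trilinear couplings, flavor structure and phases. The reduction of the thermal Higgs self-coupling is at most a term fixed by the dimensionless couplings and the lightest masses, plus $0.0026\,(T/174\ {\rm GeV})^4$ for each mixed pair of scalars. This constant is independent of all masses and couplings, and is optimal to within 15%. We apply the bound at $M_h=125$ GeV to transitions with $v_c\le246$ GeV and $T_c\ge30$ GeV. Trilinear couplings alone cannot give $v_c/T_c\ge1.33$ with fewer than 380 pairs. In the MSSM with large $M_A$ and superpartners above 80 GeV, such a transition needs a squark below 230 GeV. We obtain similar limits when singlets and vector-like matter with arbitrary soft terms are added.

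---

A baryon asymmetry made at the electroweak phase transition survives only if sphaleron processes switch off when the broken phase forms [1]. With one light Higgs doublet, this is decided by the ratio $x=\lambda_3/g_3^2$ of the reduced 3D theory. The transition is first order for $x<0.0983(15)$ [2]. The original survival condition, $x\lesssim0.04$ [3], has been sharpened on the lattice [4] to
$$
x\lesssim0.025,\qquad\text{equivalently}\qquad v_c/T_c\gtrsim1.33 . \tag{1}
$$
The Standard Model has $x\simeq0.3$.

Farrar and Losada [5] evaluated $x$ in the Minimal Supersymmetric Standard Model (MSSM), using a high temperature expansion and a few universal soft parameters; see also [6]. Without a light stop they found a strong transition only for $M_h\lesssim70$ GeV and $\tan\beta\lesssim1.75$. They observed that the many other sfermions together strengthen the transition, and suggested that scalars such as sneutrinos might replace the stop.

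Later work concentrated on a light right-handed stop. For $M_h=125$ GeV, two-loop calculations require its mass to be below about 120 GeV [7], while a lattice calculation found $v_c/T_c\simeq1.1$ at 155 GeV [8]. Higgs rates strongly constrain this scenario [9], but the largest admissible mass and its dependence on the other parameters have remained unclear [10]. Huang, Shu and Zhang [11] showed that the mixing of a second sfermion strengthens the transition, and used vacuum stability to limit this effect for a sbottom. Particular extensions have been studied numerically [12], and there are general estimates for a single new scalar multiplet [13].

We know of no earlier bound that is uniform in the trilinear couplings. Decoupling arguments do not supply one, because these couplings can grow faster than the masses. Here we derive such a bound for any field content, without a high temperature expansion and without requiring the vacuum to be more than locally stable.

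We assume that only one doublet has an expectation value, and that no new scalar mixes with it. In supersymmetry this means large $M_A$ and conserved R parity. Write $H=(0,h)$, $s=h^2$ and $s_0=h_0^2=v^2/2$. The new fields fall into sectors, each with a Hermitian squared mass matrix
$$
M(h)=M_0+hA+h^2B \tag{2}
$$
and a weight $\nu$. The weight is $1$ for complex scalars, $1/2$ for real scalars, $-1$ for Majorana fermions and $-2$ for Dirac fermions, times the number of colors. By gauge invariance, $A$ connects integer to half-integer isospin, while $M_0$ and $B$ do not. Hence $M(h)$ and $M(-h)$ have the same spectrum.

A sector adds
$$
\nu\int_0^\infty dz\,\rho_T(z)\ln\det\,[z+M(h)],\qquad
\rho_T=\frac{T}{4\pi^2}\sum_n(z-\omega_n^2-\Pi\,\delta_{\omega_n,0})_+^{1/2}, \tag{3}
$$
to the potential $V_T(s)$. Here $\omega_n$ are the Matsubara frequencies, and at zero temperature $\rho_0=z/16\pi^2$. Static modes are screened as in [14]. We use the QCD thermal mass $\Pi=\frac49g_s^2T^2=0.6\,T^2$ for squarks, and $\Pi=0$ for other scalars.

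We also include the tree potential and the top, $W$ and $Z$ loops. Higgs and Goldstone loops and derivative corrections are omitted. Primes denote $s$ derivatives, so the Higgs mass fixes $V_0''(s_0)=M_h^2/v^2$. In this approximation $x=V_T''(0)/2g^2$, with the static transverse gauge modes left out. All our results are statements about this potential. The inputs are $v=246.22$, $m_W=80.38$, $m_Z=91.19$ and the running mass $m_t=163$, all in GeV.

One functional controls both $x$ and $v_c/T_c$. For $0<s_c\le s_0$ and a free parameter $\eta\ge0$, let
$$
\begin{aligned}
Lf&=f(s_c)-3(1+\eta)\int_0^{s_c}\frac{s^2}{s_c^2}\,f'\,ds\\
&=\frac{6(1+\eta)}{s_c^2}\int_0^{s_c}sf\,ds-(2+3\eta)f(s_c).
\end{aligned} \tag{4}
$$
As $s_c\to0$, $LV_T''$ tends to $V_T''(0)$, which gives $x$. If instead $s_c=v_c^2/2$ is a minimum degenerate with the origin, then $\int_0^{s_c}sV_T''\,ds=0$ and $V_T''(s_c)\ge0$. Therefore
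$$
LV_{T_c}''\le0 . \tag{5}
$$
For a function convex on $[-\eta s_c,s_c]$, comparison with its chord over $[0,s_c]$ gives
$$
Lf\le(1+\eta)f(0)-\eta f(s_c)\le f(-\eta s_c). \tag{6}
$$

We can now state the main result. Put $\ell=s_0+\eta s_c$. In a given sector, let $m>0$ be a lower bound on the physical masses, and let $b\ge0$ satisfy $B\le b$. For scalars we require $m_*^2\equiv m^2-b\ell>0$. The number of mixed pairs, $r$, is the smaller of the numbers of integer and half-integer isospin components. For fermions we set $r=0$. *For every $M_0$ and $A$ with these properties, the contribution of the sector satisfies*
$$
V_0''(s_0)-LV_T''\ \le\ |\nu|\left[\Phi\,{\rm Tr}B^2+rK\,\frac{T^4}{\ell^2}\right]. \tag{7}
$$
Here $K=0.0052$ for any $\Pi\ge0$, and one may take $K=0.0023$ for squarks. The function $\Phi$ is
$$
\Phi=\int dz\left[\frac{|\rho_T-\rho_0|}{(z+m^2)^2}+\rho_T\,\chi\right], \tag{8}
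$$
with $\chi=(z+m_*^2)^{-2}-(z+m^2)^{-2}$ for scalars and $\chi=2b\ell/z^3$ for fermions.

To prove (7), fix $z>0$ and put $Q(h)=z+M(h)$. Its determinant is a polynomial in $s$, with zeros $s_j(z)$. The left side of (7) is the convergent integral
$$
\nu\int dz\,[\rho_T\,LD-\rho_0\,D(s_0)],\qquad D(s)=\sum_j(s-s_j)^{-2}. \tag{9}
$$
The quadratic form $M(h)-bh^2$ is concave in $h$, and $M(\pm h_0)\ge m^2$. Thus
$$
M(h)\ge m^2(s)\equiv m^2-b(s_0-s),\qquad 0\le s\le s_0 , \tag{10}
$$
and no zero lies in $[0,s_0]$ for scalars. For fermions $M(h)\ge0$ for all real $h$. They have no positive zeros, and $m^2(s)$ may be replaced by zero.

By continuity we may assume that $\det B\ne0$ and that the zeros are simple for all but finitely many $z$. Indeed, the discriminant is a polynomial in $z$ and the matrix elements, and it is nonzero for $A=0$ and generic diagonal $M_0,B$. For fermions, first add $\epsilon(1+h^2)$ to $M$ so that a small perturbation preserves positivity.

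Order the eigenvalues of $Q(h)$ as $q_1\le q_2\le\dots$. Let $\sigma_i(z)>s_0$ be the first value of $s$ at which $q_i$ vanishes, with $\sigma_i=\infty$ if it never does. We call these the *first zeros*. Each is nondecreasing in $z$. Write $B=B_+-B_-$ in terms of its positive and negative parts. We claim that all the other zeros obey a bound in which $A$ does not appear:
$$
\sum_{\rm other}|s-s_j|^{-p}\le\frac{{\rm Tr}B_+^p}{[z+m^2(s)]^p},\qquad 0\le s\le s_0,\quad p=2,3. \tag{11}
$$

Let $Z$ consist of the zeros $\zeta$ of $\det Q(\zeta)$ in the upper half plane, together with the real zeros at which an eigenvalue turns positive as $|\zeta|$ increases. Every $s_j$ off the positive axis is the square of exactly one nonreal element of $Z$.

On the positive axis, each $q_i$ crosses zero alternately downward and upward. An upward crossing supplies two elements $\pm\zeta$ of $Z$. We use one for that crossing, and the other for the next downward crossing, which lies farther from $[0,s_0]$. Since $Z$ is invariant under $\zeta\to-\bar\zeta$, the Cauchy–Schwarz inequality gives
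$$
\sum_{\rm other}|s-s_j|^{-p}\le\sum_Z|\zeta-h|^{-p}|\zeta+h|^{-p}\le\sum_Z|\zeta-h|^{-2p}. \tag{12}
$$

The next step adapts an argument of Krein and Langer for damped oscillations [15]. With $Q=Q(h)$, write
$$
Q(h+\delta)=Q^{1/2}(1+\delta\hat A+\delta^2\hat B)Q^{1/2},\qquad \hat B=Q^{-1/2}BQ^{-1/2}.
$$
For $\zeta_j\in Z$, put $\mu_j=1/(\zeta_j-h)$ and choose $u_j\neq0$ with $(\mu_j+\hat A+\hat B/\mu_j)u_j=0$. Eliminating $u_i^\dagger\hat Au_j$ between this equation and the adjoint equation for $u_i$ gives
$$
u_i^\dagger\hat Bu_j=\bar\mu_i\mu_j\,u_i^\dagger u_j\qquad\text{if }\mu_j\ne\bar\mu_i .
$$
The only exception is $i=j$ with $\mu_j$ real. In that case $f(\delta)=u_j^\dagger(1+\delta\hat A+\delta^2\hat B)u_j$ vanishes at $\delta=1/\mu_j$. There $\delta\,df/d\delta>0$, by the choice of $Z$. Since $\delta\,df/d\delta-f=\delta^2u_j^\dagger\hat Bu_j-u_j^\dagger u_j$, we get $u_j^\dagger\hat Bu_j>\mu_j^2u_j^\dagger u_j$. Hence, for all coefficients $c_j$,
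$$
\Big\|\sum c_j\mu_ju_j\Big\|^2\le u^\dagger\hat Bu,\qquad u=\sum c_ju_j . \tag{13}
$$

If $u=0$, repeated use of (13) gives $\sum c_j\mu_j^lu_j=0$ for every $l$. The $\mu_j$ are distinct, so all $c_j$ vanish and the $u_j$ are independent. We can therefore define an operator on their span by $Xu_j=\mu_ju_j$. Weyl's inequality [16] states that its eigenvalues satisfy $\sum|\mu_j|^{2p}\le{\rm Tr}(X^\dagger X)^p$. By (13) and the minimax principle, this trace is at most ${\rm Tr}(Q^{-1/2}B_+Q^{-1/2})^p$. Together with (10) and (12), this proves (11).

Let $C(s)$ be the part of $D$ due to these zeros, and let $\varphi(s)=[z+m^2(s)]^{-2}$. By (11),
$$
|C(s_0)|\le\varphi(s_0)\,{\rm Tr}B_+^2,\qquad |C'|\le-\varphi'\,{\rm Tr}B_+^2 .
$$
By (4), $LC-C(s_0)$ is an integral of $-C'$ against a positive weight of total mass $\ell$. Applying (6) to $\varphi$ gives $|LC-C(s_0)|\le\chi\,{\rm Tr}B_+^2$. For fermions the same inequality follows from $|C'|\le2b\,{\rm Tr}B_+^2/z^3$. So $C$ contributes at most $|\nu|\Phi\,{\rm Tr}B_+^2$ to (9). This completes the proof for fermions.

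For scalars the first zeros remain. The form $A$ vanishes on a subspace of codimension $r$, and there $Q(h)\ge z+m^2+(s-s_0)B$. Eigenvalue interlacing gives $\sigma_{r+i}-s_0\ge(z+m^2)/b_i^-$, where $b_i^-$ is the $i$th largest eigenvalue of $B_-$. Also $L(\sigma-s)^{-2}\le(\sigma-s_0)^{-2}$, by (6). The first zeros with index above $r$ thus contribute at most $\nu\Phi\,{\rm Tr}B_-^2$.

For each of the remaining $r$ zeros, put $w=\ell/(\sigma_i+\eta s_c)$. This lies in $[0,1)$ and is nonincreasing in $z$. By (6), the zero contributes at most
$$
\frac{\nu}{\ell^2}\int dz\left[\rho_Tw^2-\rho_0\frac{w^2}{(1-w)^2}\right].
$$
Choose a density $\bar\rho\ge\rho_0$ with $\int_0^z(\bar\rho-\rho_T)\ge0$ for all $z$. Because $w^2$ is nonincreasing, replacing $\rho_T$ by $\bar\rho$ can only increase the integral. The integrand is then largest at $1-w=(\rho_0/\bar\rho)^{1/3}$. This proves (7) for any $K$ such that
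$$
KT^4\ge\int dz\,(\bar\rho^{1/3}-\rho_0^{1/3})^3 . \tag{14}
$$

We now evaluate the constants. Put $z=(2\pi Tk)^2$ and $R(k)=\rho_T/\rho_0$. For $\Pi=0$, Poisson summation gives
$$
R-1=\frac{2}{\pi k}\sum_{l\ge1}(\pm1)^l\frac{J_1(2\pi lk)}{l},
$$
with the lower sign for fermions. For bosons it also gives
$$
G(k)\equiv\frac{3\pi}{2}\int_0^k(R-1)k^3dk=\sum_n(k^2-n^2)_+^{3/2}-\frac{3\pi k^4}{8}
=\frac{3k^2}{2\pi}\sum_{l\ge1}\frac{J_2(2\pi lk)}{l^2}.
$$
We use $J_a(t)^2\le2/(\pi\sqrt{t^2-a^2})$ for $t>a\ge1/2$ [17]. It yields
$$
|R-1|\le0.545\,k^{-3/2}\quad(k\ge\tfrac12),\qquad G\le0.21\,k^{3/2}\quad(k\ge2). \tag{15}
$$
Consequently $G\le(k^2-1)/5$ for $k\ge2$. The same holds on $[1,2]$, where $G=k^3+2(k^2-1)^{3/2}-3\pi k^4/8$. The smallest margin there is $0.03$, near $k=1.56$.

Screening only lowers $\rho_T$. We may therefore take $\bar\rho/\rho_0=\max(R,1)$ for $k<1$, and $1+4/(15\pi k^2)$ for $k>1$. The right side of (14) is then at most
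$$
2\pi^2T^4\left[\int_0^1k^3(R^{1/3}-1)_+^3\,dk+\frac1{54}\Big(\frac{4}{15\pi}\Big)^3\right].
$$
For $\Pi=0$ we have $R=2/\pi k$ below $k=1$. The integral is $(2/\pi)^4/660$, so $K=0.0052$ suffices. For squarks, $R=2\sqrt{k^2-0.0152}/\pi k^2$ and the integral is $1.01\times10^{-4}$, so $K=0.0023$ suffices. (At $k=0.15,0.20,\dots,0.55$ the integrand is $1.35$, $3.68$, $4.37$, $4.02$, $3.13$, $2.09$, $1.15$, $0.48$, $0.11$, in units of $10^{-4}$.)

For $\Phi$, define $F(y)=\ln(1+y)-y/(1+y)$ and $a_b=16a_f=16\pi^2e^{-2\gamma_E}$. For scalars,
$$
\Phi\le\frac{T}{8\pi\sqrt{m_*^2+\Pi}}-\frac{1}{16\pi^2}\ln\frac{a_bT^2}{m^2}+\frac{F(1.05\,\Pi/m^2)}{8\pi^2}+0.0045 . \tag{16}
$$
To see this, write $|\rho_T-\rho_0|=\rho_T-\rho_0+2(\rho_0-\rho_T)_+$. Dropping $m_*$ in the nonstatic modes gives the first two terms. The third covers $z<1.05\,\Pi$.

The remainder is at most $(4\pi^2)^{-1}\int(1-R)_+\,dk/k$ over larger $z$, and is largest in the screened case. There the intervals $(0.62,1.07)$, $(1.64,2.07)$ and $(2.64,3.07)$ contribute at most $0.100$, $0.015$ and $0.005$ to the integral. The only other contribution comes from $k>3.5$, and is below $0.056$ by (15). This gives the last term of (16).

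For fermions, $\rho_T$ vanishes below $k=1/2$, and (15) gives
$$
\Phi\le\frac{F(\pi^2T^2/m^2)}{16\pi^2}+0.0131+\frac{7\zeta(3)}{64\pi^4}\frac{b\ell}{T^2}. \tag{17}
$$

The scalar bounds are close to the best possible. Take $s_c\to0$ and $\Pi=0$. Degenerate unmixed scalars with $B=b$ attain the first term of (7), apart from at most $0.0045$ in $\Phi$. For the second term, take one pair with $B=0$, $M_0=m_0^2$ and off-diagonal entry $u\,m_0^2h/h_0$. With $t=m_0/T$, the left side of (7) is exactly
$$
\frac{t^4u^4}{96\pi^2}\left[t^2\sum_{n\ge1}n^2K_2(nt)+1-\frac{3({\rm artanh}\,u-u)}{u^3}\right]\frac{T^4}{s_0^2},
$$
where $K_2$ is a Bessel function. At $t=2.5$ and $u^2=1/2$ the coefficient is $0.00447$, against our $0.0052$. This example exists at every $T$, so the growth of the mixing term with temperature is real.

It remains to add the top quark and the gauge bosons. Call half their contribution to the left side of (7) $\delta_{SM}$. Let $v_c/T_c\ge\xi$, $y^2=m_t^2/s_0$ and $b_V=m_V^2/s_0$. There are four terms.

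- The static transverse modes add $-ETs^{3/2}$ to $V_T$, with $E=(2b_W^{3/2}+b_Z^{3/2})/6\pi=0.0181$. They contribute at most $3\sqrt2E(2+\eta)/8\xi$.
- The static longitudinal modes contribute $0.0020$ at $s=0$, for the Standard Model Debye masses $\frac{11}{6}g^2T^2$ and $\frac{11}{6}g'^2T^2$. Larger Debye masses lower this. By (6) they give at most $0.0020(1+\eta)$.
- For the nonstatic gauge modes, $L(z+b_Vs)^{-2}$ decreases with $|\omega_n|$, so the frequency sum is below the corresponding integral. They give at most $0.00079\,[\ln(s_0/s_c)+\frac32(1+\eta)]$.
- The top part of $V_T''$ decreases with $s$, so $LV_T''\ge V_T''(s_c)$. Its thermal effect is largest at the smallest value of $t^2=y^2s_c/T^2$, namely $y^2\xi^2/2$. Using $(z+y^2s_c)^{-2}\ge z^{-2}-2y^2s_cz^{-3}$, it gives at most
$$
\frac{3y^4}{16\pi^2}\left[\ln\frac{a_f}{t^2}+\frac{7\zeta(3)t^2}{4\pi^2}-\ln\frac{s_0}{s_c}\right].
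$$

The net coefficient of $\ln(s_0/s_c)$ is negative, so
$$
\delta_{SM}\le0.0404+0.0105\,\eta\quad(\xi=1.33),\qquad
\delta_{SM}\le0.0524+0.0128\,\eta\quad(\xi=1). \tag{18}
$$
For $x$ the first term is absent and the others are evaluated at $s=0$:
$$
\delta_{SM}\le\frac{3y^4}{16\pi^2}\ln\frac{a_fT^2}{m_t^2}-\frac{3}{64\pi^2}\sum_{W^\pm,Z}b_V^2\ln\frac{a_bT^2}{m_V^2}+0.0020 .
$$
This is below $0.0180$ for $T\le v/1.33=185$ GeV.

Summing over sectors, we obtain
$$
\tfrac12LV_T''\ge\frac{M_h^2}{2v^2}-\Delta,\qquad
\Delta=\delta_{SM}+\frac12\sum|\nu|\left[\Phi\,{\rm Tr}B^2+rK\frac{T^4}{\ell^2}\right]. \tag{19}
$$
By (5), a transition with $v_c/T_c\ge\xi$ and $v_c\le v$ requires $M_h^2\le2v^2\Delta$. For $M_h=125$ GeV this means $\Delta\ge0.1288$. In evaluating $\Delta$ we use $s_0+\eta\xi^2T^2/2\le\ell\le(1+\eta)s_0$.

We first apply this to scalars with only trilinear couplings to the Higgs, so that $B=0$. Their masses are arbitrary. For $\xi=1.33$ and $\eta=5$, we have $\Delta\le0.0929+9.3\times10^{-5}\sum\nu r$, so more than 380 mixed pairs are needed. Even for $\xi=1$, the choice $\eta=4$ shows that more than 60 are needed. A model of moderate size must therefore rely on dimensionless couplings.

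We now turn to the MSSM, with any $\tan\beta\ge1$ and any soft terms, including flavor-violating and non-holomorphic trilinears. We take sleptons, charginos and neutralinos to be heavier than 80 GeV. The matrices $B$ contain only Yukawa and gauge couplings, the sfermion D-terms being $(T_3-Q_{\rm em}\sin^2\theta_W)\,b_Z\cos2\beta$. The inputs to (19) are:

| | $\sum\nu r$ | $\sum\lvert\nu\rvert\,{\rm Tr}B^2$ at most | $b$ |
|---|---|---|---|
| squarks | 18 | 4.62 | 0.877 |
| sleptons | 3 | 0.086 | 0.077 |
| charginos and neutralinos | 0 | 0.514 | 0.427 |

Consider $30\ {\rm GeV}\le T\le185$ GeV. The upper limit is automatic when $\xi=1.33$ and $v_c\le v$. It suffices to evaluate the bounds at 185 GeV, for the following reasons.

Screening only lowers the part of $\Phi$ bounded by the first two terms of (16). That part therefore also obeys the unscreened bound
$$
\frac{\ln(m^2/m_*^2)}{16\pi^2}+\frac{1}{4\pi^2}\sum_{n\ge1}K_0(nm_*/T).
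$$
This decreases with $m_*/T$, and is smaller than those two terms at $m_*/T=2.8$. The two terms themselves decrease with $m_*/T$ up to $2.8$, starting from $0.5$ for squarks and from zero for $\Pi=0$. All the values we use lie in these ranges, so lower temperatures are covered.

The only other term that grows as $T$ falls is the last one in (17), which we evaluate at 100 GeV. Between 30 and 100 GeV it adds at most $0.010$ to $\Delta$, while the mixing term has dropped by more than $0.017$.

The results, rounded upward, are as follows. The first two columns use $s_c\to0$, and the last refers to the extended model described below.

| | $x$ | $x$ | $\xi=1.33$ | $\xi=1$ | extended, $\xi=1.33$ |
|---|---|---|---|---|---|
| squarks above (GeV) | 200 | 450 | 230 | 300 | 400 |
| $\eta$ | 0 | 0 | 1/3 | 1/3 | 1 |
| $\delta_{SM}$ | .0180 | .0180 | .0439 | .0567 | .0509 |
| mixing term | .0365 | .0365 | .0205 | .0258 | .0283 |
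| squarks | .0502 | .0178 | .0484 | .0301 | .0237 |
| sleptons (last column: all D-terms) | .0037 | .0037 | .0042 | .0042 | .0114 |
| charginos and neutralinos | .0088 | .0088 | .0089 | .0089 | .0092 |
| $\Delta$ | .1172 | .0848 | .1259 | .1257 | .1235 |

With $g^2=0.426$, the first column gives $x>0.027$. The condition on $x$ in (1) therefore requires a squark below 200 GeV. The second column gives $x>0.103$: with squarks above 450 GeV, the reduced theory has no first order transition in this temperature range.

The next two columns keep all powers of the Higgs field, so they do not rely on truncating the 3D potential. They show that $v_c/T_c\ge1.33$ requires a squark below 230 GeV, and that $v_c/T_c\ge1$ requires one below 300 GeV.

Finally, add any number of singlets and vector-like copies of the quark and lepton superfields, with arbitrary soft terms. We assume no new Yukawa couplings, in the basis where the supersymmetric mass terms involve only the new fields. This class includes right-handed sneutrinos with large trilinear couplings. We allow up to 22 matter doublets and $\sum Y^2\le19$. These are the one-loop conditions for the electroweak couplings to have no Landau pole between 1 TeV and $10^{16}$ GeV.

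There are then at most 44 doublet components, and at most 26 of them are uncolored. Hence $\sum\nu rK\le18(0.0023)+26(0.0052)$. The D-terms add at most
$$
b_Z^2\,(11\cos^4\theta_W+19\sin^4\theta_W)<0.58
$$
to $\sum\nu\,{\rm Tr}B^2$, since their interference with the top Yukawa term is negative. We assign all of this to uncolored scalars above 150 GeV, which have $b\le0.138$ and the larger bound on $\Phi$. This gives the last column. Throughout this class, $v_c/T_c\ge1.33$ requires a colored scalar below 400 GeV or an uncolored one below 150 GeV.

In conclusion, the one-loop effect of scalar mixing on the thermal Higgs self-coupling has a nearly optimal bound, eq. (7), which holds for any field content and does not involve the trilinear couplings. It extends the need for a light scalar, found in [5] for particular spectra, to all soft terms of the MSSM and of a large class of its extensions. Our mass thresholds lie above those of dedicated light stop calculations [7,8], but cover all these spectra at once. They are one-loop values, and the two-loop QCD corrections that are known to strengthen the transition could raise them. Transitions in which a second scalar condenses, as can happen in the NMSSM or at small $M_A$, and those with $v_c>v$, lie outside our analysis.
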